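# A short proof of the Lotoreichik–Rohleder inequality between mixed and Dirichlet eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotoreichik and Rohleder proved that $\lambda^\Gamma_{k+l}\le\lambda_k$ on a convex polyhedron, where $l$ is the number of independent directions tangent to the Dirichlet part $\Gamma$ of the boundary. The hard step is an integral identity for second derivatives. We prove this identity in a few lines, in all dimensions at once and directly for $H^2$ functions, by truncating the gradient to disjoint cones around the face normals. We also remove the use of unique continuation. A short additional argument extends the inequality to all bounded convex domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain with outer unit normal $\nu$. We call $\Omega$ *polyhedral* if its boundary consists of finitely many flat faces. Boundary values are always traces. For a measurable set $\Gamma\subset\partial\Omega$ put
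$$
H^1_\Gamma=\{v\in H^1(\Omega): v=0\text{ a.e. on }\Gamma\},\qquad
S(\Gamma)=\{b\in\mathbb R^d: b\cdot\nu=0\text{ a.e. on }\Gamma\}.
$$
The Laplacian with a Dirichlet condition on $\Gamma$ and a Neumann condition on the rest of the boundary has the eigenvalues
$$
\lambda_k^\Gamma=\min_{\substack{L\subset H^1_\Gamma\\ \dim L=k}}\ \max_{v\in L\setminus\{0\}}\frac{\int_\Omega|\nabla v|^2}{\int_\Omega|v|^2},\qquad k\ge1. \tag{1}
$$
The Dirichlet eigenvalues are $\lambda_k=\lambda_k^{\partial\Omega}$, and the Neumann eigenvalues are $\mu_k=\lambda_k^{\emptyset}$. We write $\partial_b=b\cdot\nabla$ for $b\in\mathbb R^d$. Functions are real-valued except in Section 5.2; the choice of scalars does not affect (1).

**Theorem 1** (Lotoreichik–Rohleder [LR, Theorem 4.1]). *If $\Omega$ is convex and polyhedral, then*
$$
\lambda^\Gamma_{k+\dim S(\Gamma)}\le\lambda_k\qquad\text{for all }k\ge1 .
$$

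In [LR] the set $\Gamma$ is relatively open, and the shift is the dimension of the intersection of its tangent hyperplanes. That intersection lies in $S(\Gamma)$, so Theorem 1 contains their statement in full.

### Previous results and proofs

Payne [P] for $d=2$, and Levine and Weinberger [LW] for all $d$, proved $\mu_{k+d}\le\lambda_k$ on convex domains. They used derivatives of a Dirichlet eigenfunction as test functions, together with curvature computations on smooth boundaries.

The proof of Theorem 1 in [LR] uses the same test functions. It rests on the identity [LR, Lemma A.1]
$$
\int_\Omega \partial_i\partial_j u\;\partial_i\partial_m u=\int_\Omega \partial_i^2u\;\partial_j\partial_m u,\qquad u\in H^2(\Omega)\cap H^1_0(\Omega), \tag{2}
$$
on convex polyhedra, which is obtained in four steps.

1. The case $d=2$ is quoted from Grisvard [G2, Lemmas 4.3.1.1–4.3.1.3].
2. For $d=3$ and smooth $u$, one distinguishes cases on each face, applies Stokes' theorem there, and cancels terms along the edges.
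3. A density theorem of Grisvard [G1] for $H^2\cap H_0^1$ on polyhedra removes the smoothness assumption.
4. The case $d>3$ follows by slicing.

Unique continuation from the boundary is then used to show that the test functions are linearly independent.

The same test-function method has since been applied to other operators [R, Lo, S]. Aldeghi [A] extended Theorem 1 to Schrödinger operators, again on convex polyhedra. The recent account of Grisvard's identity in [JK] also proceeds through smooth functions on polygons, slicing, and closure in $H^2$. For Theorem 1 one could skip step 2 by rotating coordinates and slicing by planes. The work would then remain in Grisvard's planar lemmas, including a density theorem at corners.

### What is new

We keep the test functions of [LR] and replace both difficult parts of the argument.

* **The identity (2) gets a direct proof that replaces all four steps**, including the planar case. On the boundary, $\nabla u$ takes its values in finitely many lines. We write down a vector field with the same trace whose derivative has rank at most one almost everywhere. Integrals of $2\times2$ Jacobian minors depend only on the trace, so they vanish for $\nabla u$. Edges and corners play no role.
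* **Linear independence follows by testing against $(b\cdot x)u$.** Unique continuation is not needed.

The whole proof is in Sections 3 and 4. Section 5 is not needed for it. There we extend Theorem 1 to all bounded convex domains, a statement I have not found in the literature. We also recall, for completeness, the companion inequality of [LR] for Neumann eigenvalues.

Two classical ideas are borrowed. The fact that Jacobians are null Lagrangians is combined with a rank argument in the analytic proof of Brouwer's fixed point theorem [E, §8.1.4]. The function $(b\cdot x)u$ is the trial function of Payne, Pólya and Weinberger [PPW].

## 2. Standard facts

Besides (1) and the divergence theorem, we use only the following.

**(F1) Sobolev calculus.** The space $H_0^1(\Omega)$, the closure of $C_c^\infty(\Omega)$, is the kernel of the trace. If $f\in H^1(\Omega)$, then $\nabla f=0$ a.e. on $\{f=0\}$ [GT, Lemma 7.7]. If $V\in H^1(\Omega;\mathbb R^d)$ and $F:\mathbb R^d\to\mathbb R$ is Lipschitz, then $F(V)\in H^1(\Omega)$, with trace $F(V|_{\partial\Omega})$.

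To see the last statement, take $V_m\in C^\infty(\overline\Omega;\mathbb R^d)$ converging to $V$ in $H^1$. Then $F(V_m)$ is bounded in $H^1$, tends to $F(V)$ in $L^2(\Omega)$, and tends to $F(V|_{\partial\Omega})$ in $L^2(\partial\Omega)$.

**(F2) Regularity** (Kadlec [K]; see [G2, Theorem 3.2.1.2]). If $\Omega$ is bounded and convex, $v\in H_0^1(\Omega)$ and $\Delta v\in L^2(\Omega)$, then $v\in H^2(\Omega)$.

We use (F2) only in this qualitative form. It is also the starting point of the proof in [LR], since it is what makes the derivatives of an eigenfunction belong to $H^1$.

## 3. The integral identity

For $p,q\in H^1(\Omega)$ and $1\le i,j\le d$, define the antisymmetric bilinear form
$$
[p,q]_{ij}=\int_\Omega(\partial_ip\,\partial_jq-\partial_jp\,\partial_iq).
$$
It vanishes for $p\in C_c^\infty(\Omega)$, as one sees by moving both derivatives onto $p$. By continuity and antisymmetry it vanishes whenever $p$ or $q$ lies in $H_0^1(\Omega)$. Hence
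$$
[p,q]_{ij}\ \text{ depends only on the traces of $p$ and $q$.} \tag{3}
$$

We also recall that every $u\in H^2(\Omega)\cap H_0^1(\Omega)$ satisfies
$$
\nabla u\in\mathbb R\,\nu\quad\text{a.e. on }\partial\Omega. \tag{4}
$$
Indeed, the divergence theorem gives $\int_{\partial\Omega}\varphi\,(\nu_i\partial_ju-\nu_j\partial_iu)=[\varphi,u]_{ij}=0$ for all $\varphi\in C^\infty(\mathbb R^d)$ and all $i,j$.

**Lemma 2.** *Let $\Omega$ be polyhedral and $u\in H^2(\Omega)\cap H_0^1(\Omega)$. Then $[\partial_au,\partial_bu]_{ij}=0$ for all $a,b\in\mathbb R^d$ and all $i,j$.*

*Proof.* List the unit normals of the faces, with both signs and without repetition, as $n_1,\dots,n_N$. Choose $c\in(0,1)$ so close to $1$ that the cones $\{\xi\in\mathbb R^d: n_r\cdot\xi>c|\xi|\}$ are pairwise disjoint. Put
$$
f_r=\frac{\big(n_r\cdot\nabla u-c\,|\nabla u|\big)^+}{1-c},\qquad r=1,\dots,N .
$$
By (F1), $f_r\in H^1(\Omega)$. If $r\ne s$, then $f_rf_s=0$ because the cones are disjoint. By (F1) again, at almost every point one of $\nabla f_r$ and $\nabla f_s$ is zero. Thus $[f_r,f_s]_{ij}=0$. This also holds for $r=s$, by antisymmetry.

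By (4), at almost every boundary point $\nabla u=t\,n_s$ for some $s$ and some $t\ge0$. At such a point $f_s=t$, and $f_r=0$ for $r\neq s$. So $\nabla u$ and $\sum_r f_r\,n_r$ have the same trace, and (3) gives
$$
[\partial_au,\partial_bu]_{ij}=\sum_{r,s}(a\cdot n_r)(b\cdot n_s)\,[f_r,f_s]_{ij}=0. \qquad\blacksquare
$$

For $a=e_i$ the lemma reads
$$
\int_\Omega\partial_i\partial_ju\;\partial_i\partial_bu=\int_\Omega\partial_i^2u\;\partial_j\partial_bu ,
$$
which is (2) when $b=e_m$. Multiplying by $b_j$ and summing over $i$ and $j$, we obtain
$$
\int_\Omega|\nabla\partial_bu|^2=\int_\Omega\Delta u\;\partial_b^2u . \tag{5}
$$

## 4. Proof of Theorem 1

Let $u_1,\dots,u_k$ be orthonormal Dirichlet eigenfunctions for $\lambda_1,\dots,\lambda_k$, and let $E$ be their span. Write $u=u_k$, $\lambda=\lambda_k$ and
$$
Q(f,g)=\int_\Omega(\nabla f\cdot\nabla g-\lambda fg).
$$
Then $Q(v,v)\le0$ for $v\in E$.

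Let $b\in S(\Gamma)$ and $w=\partial_bu$. By (F2) and (4), $w\in H^1_\Gamma$. This function has three properties.

**(a) $Q(w,\varphi)=0$ for all $\varphi\in H_0^1(\Omega)$.** This is the weak form of $-\Delta w=\lambda w$, which follows by differentiating the equation for $u$.

**(b) $Q(w,w)=0$.** By (5), and since $u\in H_0^1(\Omega)$,
$$
\int_\Omega|\nabla w|^2=-\lambda\int_\Omega u\,\partial_bw=\lambda\int_\Omega w^2 .
$$

**(c) If $w\in H_0^1(\Omega)$, then $b=0$.** The function $\varphi=(b\cdot x)u$ lies in $H_0^1(\Omega)$ and satisfies $(\Delta+\lambda)\varphi=2w$. If $w\in H_0^1(\Omega)$, we may test this equation with $w$. By (a),
$$
2\int_\Omega w^2=-Q(\varphi,w)=0 .
$$
So $w=0$, and then $0=\int_\Omega\partial_b(\varphi u)=|b|^2\int_\Omega u^2+2\int_\Omega\varphi w=|b|^2$.

By (c), the linear map $(v,b)\mapsto v+\partial_bu$ from $E\times S(\Gamma)$ to $H^1_\Gamma$ is injective. Its image therefore has dimension $k+\dim S(\Gamma)$. By (a) and (b), on this image
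$$
Q(v+\partial_bu,\;v+\partial_bu)=Q(v,v)\le0 .
$$
Now (1) gives $\lambda^\Gamma_{k+\dim S(\Gamma)}\le\lambda$. $\qquad\blacksquare$

## 5. Complements

### 5.1. All convex domains

**Theorem 3.** *Let $\Omega$ be any bounded convex domain and let $\Gamma\subset\partial\Omega$ be measurable. Then $\lambda^\Gamma_{k+\dim S(\Gamma)}\le\lambda_k$ for all $k\ge1$.*

For $\Gamma=\emptyset$ this is the Levine–Weinberger inequality. For a half-ball with the Dirichlet condition on its flat part, it gives $\lambda^\Gamma_{k+d-1}\le\lambda_k$.

Domain approximation is the usual device in the Neumann case [LW, Lo]. Here we approximate only a Dirichlet problem, so $\Gamma$ never has to be approximated.

*Proof.* In Section 4, polyhedrality was used only for (b), and the inequality $Q(w,w)\le0$ suffices in its place. We prove this inequality.

Assume $0\in\Omega$. For each $m\ge1$, cover $\overline\Omega$ by finitely many open cubes contained in $(1+\frac1m)\Omega$. The convex hull $P_m$ of these cubes is a convex polyhedral domain with
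$$
\Omega\subset P_m\subset(1+\tfrac1m)\Omega .
$$
Extend $u$ by zero, so that $u\in H_0^1(P_m)$. Let $v_m\in H_0^1(P_m)$ solve $-\Delta v_m=\lambda u$. By (F2) and (5), both applied on $P_m$,
$$
\int_\Omega|\nabla\partial_bv_m|^2\le\int_{P_m}|\nabla\partial_bv_m|^2=-\lambda\int_{P_m}u\,\partial_b^2v_m=\lambda\int_\Omega w\,\partial_bv_m . \tag{6}
$$

Since $\int|\nabla v_m|^2=\lambda\int uv_m$, Poincaré's inequality shows that the zero extensions of the $v_m$ are bounded in $H_0^1(2\Omega)$. Pass to a weakly convergent subsequence. Its limit $v$ vanishes a.e. outside $\Omega$, so $v\in H_0^1(\Omega)$. It also solves $-\Delta v=\lambda u$ in $\Omega$. Hence $v=u$.

The right side of (6) therefore tends to $\lambda\int_\Omega w^2$. It follows that $\partial_bv_m$ is bounded in $H^1(\Omega)$ and converges weakly there to $w$. Weak lower semicontinuity in (6) gives $\int_\Omega|\nabla w|^2\le\lambda\int_\Omega w^2$. $\qquad\blacksquare$

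### 5.2. The comparison with Neumann eigenvalues

The other theorem of [LR] already has a very short proof, based on the exponential test function of Filonov [F]. We reproduce that proof and claim no novelty for it.

**Theorem 4** ([LR, Theorem 3.1]). *Let $\Omega$ be a bounded connected Lipschitz domain. If $\Gamma$ has positive surface measure and $S(\partial\Omega\setminus\Gamma)\neq\{0\}$, then $\mu_{k+1}\le\lambda_k^\Gamma$ for all $k\ge1$.*

*Proof.* Use complex scalars. Put $\lambda=\lambda_k^\Gamma$ and $Q(f,g)=\int_\Omega(\nabla f\cdot\nabla\bar g-\lambda f\bar g)$. By (1), there is a $k$-dimensional space $E\subset H^1_\Gamma$ on which $Q$ is nonpositive.

Choose $\omega\in S(\partial\Omega\setminus\Gamma)$ with $|\omega|^2=\lambda$, and let $w=e^{\mathrm i\omega\cdot x}$. Then $Q(w,w)=0$, and $w\notin H^1_\Gamma$ because $|w|=1$. For $v\in E$, Green's formula gives
$$
Q(w,v)=\int_{\partial\Omega}\mathrm i\,(\omega\cdot\nu)\,w\,\bar v=0,
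$$
since $v=0$ a.e. on $\Gamma$ and $\omega\cdot\nu=0$ a.e. off $\Gamma$. So $Q$ is nonpositive on the $(k+1)$-dimensional space $E\oplus\mathbb Cw\subset H^1(\Omega)$, and (1) gives $\mu_{k+1}\le\lambda$. $\qquad\blacksquare$
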